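# A short proof of the sharp rate of convergence to separable solutions of the fast diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fila and Winkler found the optimal rates at which solutions of the fast diffusion equation with a small exponent approach separable solutions near extinction. We give a short proof of their theorem. The main observation is that a power of a steady state is a barrier with exactly the optimal rate. Optimality follows from a second explicit barrier.

## 1. Introduction

The substitution
$$v=\big((1-m)(T-\tau)\big)^{-\frac m{1-m}}u^m,\qquad t=-\frac1{1-m}\ln\frac{T-\tau}{T},\qquad p=\frac1m$$
turns the fast diffusion equation $u_\tau=\Delta u^m$ on $\mathbb R^n\times(0,T)$ into
$$\mathcal Pv:=(v^p)_t-\Delta v-v^p=0\quad\text{in }\mathbb R^n\times(0,\infty),\qquad v(\cdot,0)=v_0. \tag{1}$$
Separable solutions that vanish at time $T$ become steady states of (1). Throughout, $v_0$ is continuous and nonnegative, $r=|x|$, and
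$$n>10,\qquad p>p_c:=\frac{(n-2)^2-4n+8\sqrt{n-1}}{(n-2)(n-10)}.$$
Put
$$\nu=\frac2{p-1},\qquad K(\sigma)=\sigma(n-2-\sigma),\qquad L=K(\nu)^{1/(p-1)},$$
$$\lambda=\frac{n-2-2\nu-\sqrt{(n-2-2\nu)^2-8(n-2-\nu)}}2>0 .$$
Then $-\Delta r^{-\sigma}=K(\sigma)r^{-\sigma-2}$. The function $K$ is strictly increasing on $[0,\frac{n-2}2]$, and $\nu+\lambda<\frac{n-2}2$ is the smaller root of $K(\sigma)=pL^{p-1}$. For $\nu+\lambda<\gamma\le\frac{n-2}2$ define
$$\kappa=\frac{\gamma(n-2-\gamma)}{pL^{p-1}}-1>0 .$$

Let $\varphi_\beta$ be the positive radial solution of $\Delta\varphi+\varphi^p=0$ with $\varphi_\beta(0)=\beta$, and let $\varphi_\infty=Lr^{-\nu}$ be the singular solution. Fix $\alpha\in(0,\infty)$ and $b>0$.

**Theorem 1 (convergence).** *Let $\nu+\lambda<\gamma\le\frac{n-2}2$. Suppose that $0\le v_0\le\varphi_\infty$, and that $|v_0-\varphi_\alpha|\le br^{-\gamma}$ for $r>1$. Then there is $C>0$ such that*
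$$|v-\varphi_\alpha|\le Ce^{-\kappa t}(1+r)^{-\gamma}\qquad\text{on }\mathbb R^n\times[0,\infty).$$

**Theorem 2 (optimality).** *Let $\nu+\lambda<\gamma<\frac{n-2}2$. There is $c>0$ such that the following hold on $\mathbb R^n\times[0,\infty)$.*

*(i) If $v_0\ge\varphi_\alpha+b(1+r)^{-\gamma}$, then $v-\varphi_\alpha\ge ce^{-\kappa t}(1+r)^{-\gamma}$.*

*(ii) If $v_0\le\varphi_\alpha-b(1+r)^{-\gamma}$, then $\varphi_\alpha-v\ge ce^{-\kappa t}(1+r)^{-\gamma}$.*

### Previous work

For $\gamma<\frac{n-2}2$ these are the main results of Fila and Winkler [FW, Theorems 1.1 and 1.2]. They state the first without the spatial weight and the second at $x=0$. I know of no other proof. Later work on extinction profiles treats different settings, such as the Sobolev exponent [CFM], bounded domains [BF, CMS], and non-separable self-similar solutions [HK].

The proof of Theorem 1 in [FW] takes eight lemmas:

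- Lemmas 2.1–2.3 establish the positivity and exact decay of the solution of a linearized ODE, and estimate the nonlinear remainders.
- Lemmas 3.1 and 3.2 prove convergence without a rate, using a glued stationary supersolution, monotonicity in time, compactness, and identification of the limit.
- Lemmas 3.3 and 3.4 trap the solution under a nearby steady state, and then obtain the rate from above by separate inner and outer estimates.
- Lemma 4.1 gives the rate from below.

Two further lemmas, which rest on the first three, give Theorem 2.

### What is new

The contribution of this note is the proof. We replace the solution of the linearized ODE by the function $\varphi_\beta^{\gamma/\nu}$, whose positivity and decay are evident. It satisfies the required differential inequality with the sharp constant (Lemma 4). The mean value theorem handles the nonlinearity with no remainder, so the perturbation need not be small.

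One comparison then gives a two-sided estimate with no loss in the constant (Proposition 5), and Theorem 1 follows by applying it twice. There is no analysis of a linearized ODE, no preliminary convergence theorem, and no reduction to radial solutions. The proof also covers the endpoint $\gamma=\frac{n-2}2$ in Theorem 1, which [FW] excludes.

No result of [FW] is used. I do borrow from it the form $\varphi_\alpha\pm e^{-\kappa t}h(x)$ of the barriers, and the idea of taking the potential from a second steady state. Powers of a profile have been used as weights in $L^1$ contraction estimates; see [HK]. The gradient bound (5) is in the spirit of Modica's estimate [M]. In the variable $\ln r$, the barrier of Section 4 is the familiar two-exponential subsolution for Fisher–KPP fronts.

## 2. Standard background

We use the same classical facts about steady states as [FW], together with the basic theory of (1). The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

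**Steady states.** By scaling,
$$\varphi_\beta(r)=r^{-\nu}\Phi(\beta^{1/\nu}r),\qquad\text{where }\Phi(s)=s^\nu\varphi_1(s).$$
For $p>p_c$ the steady states are strictly ordered [W], which says that $\Phi$ is strictly increasing. Moreover, $\Phi(s)=L-as^{-\lambda}+o(s^{-\lambda})$ as $s\to\infty$, with $a>0$ [GNW].

It follows that $r^\nu\varphi_\beta(r)$ is nondecreasing in $r$, and that $\varphi_\beta\uparrow\varphi_\infty$ as $\beta\uparrow\infty$, where $\varphi_\infty(0)=\infty$. For $0<\beta<\beta'<\infty$ it also follows that
$$\varphi_\beta\asymp(1+r)^{-\nu},\qquad \varphi_{\beta'}-\varphi_\beta\asymp(1+r)^{-\nu-\lambda},\qquad r^2\varphi_\beta^{p-1}=L^{p-1}+O(r^{-\lambda}). \tag{2}$$

**Solutions.** Problem (1) has a unique global solution $v\ge0$. It is continuous on $\mathbb R^n\times[0,\infty)$. For $t>0$, the derivatives $(v^p)_t$ and $\Delta v$ are locally integrable, and $v$ is smooth wherever it is positive. Ordered data give ordered solutions, even if $v_0^p$ is only locally integrable. See [HP, DK, V]. Since $\nu<n-2$, the singular steady state belongs to this last class, so
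$$v_0\le\varphi_\beta\ \Longrightarrow\ v\le\varphi_\beta\qquad(0<\beta\le\infty). \tag{3}$$

**Strong maximum principle** [N]. Let $y\ge0$ be smooth and satisfy $\rho\,y_t\ge\Delta y$ near $(x_0,t_0)$, where $\rho$ is continuous and positive. If $y(x_0,t_0)=0$, then $y(\cdot,t_0)=0$ near $x_0$.

**Comparison.** In the comparison principle, the differential inequality is needed only where the desired order fails. For completeness we prove this version, by the argument of [HP]. For negative $U$, read $U^p$ as $|U|^{p-1}U$.

**Lemma 3.** *Let $U$ and $V\ge0$ be continuous for $x\ne0$, $t\ge0$, with $(U^p)_t,(V^p)_t,\Delta U,\Delta V$ locally integrable for $x\ne0$, $t>0$. Suppose that $U_+$ is bounded and tends to $0$ as $r\to\infty$, both uniformly for bounded $t$. If $U\le V$ at $t=0$, and $\mathcal PU\le\mathcal PV$ a.e. on $\{U>V\}$, then $U\le V$.*

*Proof.* Let $w=U-V$ and $z=U^p-V^p$, and let $\chi$ be the indicator of $\{w>0\}=\{z>0\}$. Kato's inequality $\chi\Delta w\le\Delta w_+$ [K] gives, in distributions,
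$$\partial_t(e^{-t}z_+)=e^{-t}\chi\,(z_t-z)\le e^{-t}\chi\,\Delta w\le\Delta(e^{-t}w_+).$$
Integrate over $0<t<t_1$ and use $z_+(\cdot,0)=0$. This shows that $W=\int_0^{t_1}e^{-t}w_+\,dt$ is subharmonic for $x\neq0$. It is bounded and vanishes at infinity, so $W\le\varepsilon r^{2-n}$ for every $\varepsilon>0$ by the maximum principle. Hence $w_+=0$. ∎

## 3. Proof of Theorem 1

Set
$$q=\frac\gamma\nu>1,\qquad \mu=p(\kappa+1)=\frac{K(\gamma)}{K(\nu)}.$$
All our barriers have the form
$$V_\pm=\varphi_\alpha\pm e^{-\kappa t}h(x),\qquad h>0.$$
At a point where $V_\pm\ge0$, the mean value theorem gives $V_\pm^p-\varphi_\alpha^p=\pm p\zeta^{p-1}e^{-\kappa t}h$ with $\zeta$ between $\varphi_\alpha$ and $V_\pm$. Therefore
$$\pm e^{\kappa t}\,\mathcal PV_\pm=-\Delta h-p\big(\kappa V_\pm^{p-1}+\zeta^{p-1}\big)h=-\Delta h-\mu\,\xi^{p-1}h. \tag{4}$$
Here $\xi$ also lies between $\varphi_\alpha$ and $V_\pm$, because $\xi^{p-1}$ is a convex combination of $V_\pm^{p-1}$ and $\zeta^{p-1}$.

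**Lemma 4.** *Let $\varphi=\varphi_\beta$ with $0<\beta\le\infty$. Then $-\Delta(\varphi^q)\ge\mu\,\varphi^{p-1}\varphi^q$ for $r>0$.*

*Proof.* Since $r^\nu\varphi$ is nondecreasing, $-\varphi'\le\nu\varphi/r$. The same monotonicity, the equation for $\varphi$, and $\nu p=\nu+2$ give
$$0\le-\varphi'(r)=r^{1-n}\int_0^rs^{n-1}\varphi(s)^p\,ds\le r^{1-n}\big(r^\nu\varphi(r)\big)^p\int_0^rs^{n-3-\nu}\,ds=\frac{r\,\varphi(r)^p}{n-2-\nu}.$$
Multiplying the two bounds, we get
$$(\varphi')^2\le\frac{\nu}{n-2-\nu}\,\varphi^{p+1}. \tag{5}$$
Hence
$$-\Delta(\varphi^q)=q\varphi^{p+q-1}-q(q-1)\varphi^{q-2}(\varphi')^2\ge q\,\frac{n-2-q\nu}{n-2-\nu}\,\varphi^{p+q-1}=\mu\,\varphi^{p+q-1}.\qquad∎$$

**Proposition 5.** *Let $\alpha\le\beta\le\infty$ and $B>0$. If $0\le v_0\le\varphi_\beta$ and $|v_0-\varphi_\alpha|\le B\varphi_\beta^q$, then*
$$|v-\varphi_\alpha|\le Be^{-\kappa t}\varphi_\beta^q\qquad\text{for all }t\ge0.$$

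*Proof.* By (3), $0\le v\le\varphi_\beta$. Take $h=B\varphi_\beta^q$.

On $\{v>V_+\}$ we have $\varphi_\alpha\le V_+\le\varphi_\beta$. On $\{V_->v\}$ we have $0\le V_-\le\varphi_\alpha$. In both cases (4) holds with $0\le\xi\le\varphi_\beta$. By Lemma 4, $\mathcal PV_+\ge0$ on the first set and $\mathcal PV_-\le0$ on the second.

Lemma 3 applies to the pairs $(v,V_+)$ and $(V_-,v)$, since $v$ is continuous, $v\le\varphi_\infty$, and $V_-\le\varphi_\alpha$. It gives $V_-\le v\le V_+$. ∎

For finite $\beta$ we have $\varphi_\beta^q\asymp(1+r)^{-\gamma}$. So it remains only to place $v$ under a bounded steady state at some time.

*Proof of Theorem 1.* **Step 1: the tail is preserved.** The function $v_0-\varphi_\alpha$ is bounded for $r\le1$, and $\varphi_\infty^q=L^qr^{-\gamma}$. So Proposition 5 applies with $\beta=\infty$ and gives $|v-\varphi_\alpha|\le Cr^{-\gamma}$. Since $v$ is continuous, after enlarging $C$ we have
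$$|v-\varphi_\alpha|\le C(1+r)^{-\gamma}\qquad\text{for }0\le t\le1. \tag{6}$$

**Step 2: $v(\cdot,1)<\varphi_\infty$.** The contact set $Z=\{x\in\mathbb R^n:|x|^\nu v(x,1)=L\}$ is closed and does not contain $0$. If $x_0\in Z$, then $v$ is positive and smooth near $(x_0,1)$. There the function $y=\varphi_\infty-v\ge0$ satisfies
$$pv^{p-1}y_t-\Delta y=\varphi_\infty^p-v^p\ge0 .$$
By the strong maximum principle, $Z$ is open. Hence $Z$ is empty.

**Step 3: restart at $t=1$.** By (6), (2) and $\gamma>\nu+\lambda$, we have $v(\cdot,1)\le\varphi_{\alpha+1}$ outside some closed ball. The open sets $\{v(\cdot,1)<\varphi_\beta\}$, for $\alpha+1\le\beta<\infty$, increase with $\beta$, and by Step 2 they cover $\mathbb R^n$. So one of them contains that ball. For this $\beta$ we have $v(\cdot,1)\le\varphi_\beta$ everywhere.

By (6), $|v(\cdot,1)-\varphi_\alpha|\le B\varphi_\beta^q$ for some $B$. Proposition 5, with initial time $1$, now gives
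$$|v-\varphi_\alpha|\le Be^{-\kappa(t-1)}\varphi_\beta^q\le C'e^{-\kappa t}(1+r)^{-\gamma}\qquad\text{for }t\ge1 .$$
Together with (6), this proves the theorem. ∎

*Remark.* Steps 1 and 2 are needed only because $v_0$ may touch $\varphi_\infty$. If $v_0<\varphi_\infty$ everywhere, Step 3 applies directly at $t=0$.

## 4. Proof of Theorem 2

We need the opposite differential inequality. Fix $\theta$ with $\gamma<\theta<\min\{\gamma+\lambda,\frac{n-2}2\}$, so that $K(\theta)>K(\gamma)$. For $R\ge1$ put
$$g=\frac{s^{-\gamma}}\gamma-\frac{s^{-\theta}}\theta,\qquad s=\max\{1,r/R\}.$$
Then $g\asymp(1+r)^{-\gamma}$. Also $g\in C^{1,1}(\mathbb R^n)$, because $dg/ds=0$ at $s=1$. We claim that for large $R$,
$$\Delta g+\mu\,\varphi_{\alpha/2}^{p-1}\,g\ge0\qquad\text{a.e.} \tag{7}$$
For $r<R$ this holds because $g$ is a positive constant. For $r>R$, (2) gives $\mu r^2\varphi_{\alpha/2}^{p-1}\ge K(\gamma)-Cr^{-\lambda}$ with $C$ independent of $R$. Therefore
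$$r^2\big(\Delta g+\mu\varphi_{\alpha/2}^{p-1}g\big)\ge r^2\Delta g+K(\gamma)g-Cr^{-\lambda}g\ge\frac{K(\theta)-K(\gamma)}\theta\,s^{-\theta}-\frac C\gamma R^{-\lambda}s^{-\gamma-\lambda}.$$
Since $s\ge1$ and $\theta<\gamma+\lambda$, the right side is nonnegative once $R$ is large. This proves (7).

Fix such an $R$. By (2) and $\gamma>\nu+\lambda$, we can choose $\varepsilon>0$ so small that $h=\varepsilon g$ satisfies
$$h\le b(1+r)^{-\gamma}\qquad\text{and}\qquad h\le\varphi_\alpha-\varphi_{\alpha/2}.$$
Then $\varphi_{\alpha/2}\le V_\pm\le2\varphi_\alpha$, so $\xi\ge\varphi_{\alpha/2}$ in (4). By (7),
$$\mathcal PV_+\le0\le\mathcal PV_-\qquad\text{a.e.}$$

In case (i), $V_+\le v$ at $t=0$, and Lemma 3 gives $V_+\le v$ for all $t$. In case (ii), $v\le V_-$ at $t=0$, and $v\le\varphi_\alpha$ by (3), so Lemma 3 gives $v\le V_-$ for all $t$. Both inequalities extend to $x=0$ by continuity. Since $h\asymp(1+r)^{-\gamma}$, the theorem follows. ∎
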